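\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}             {Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}    [Lemma]{Theorem}

\newcommand{\ov}{\overline}
\newcommand{\op}{\operatorname}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\IBr}{\operatorname{IBr}}

\title[Brauer characters and normal subgroups]{Fields of values of Brauer characters and normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gow and Murray proved that a self-dual irreducible $2$-Brauer character of a normal subgroup extends to its stabilizer. We remove the restriction on the prime and find the weakest condition on the field of values which can replace self-duality.

Let $\varphi$ be an irreducible $p$-Brauer character of a normal subgroup of a finite group $G$. We show that if the obstruction to extending $\varphi$ has order $r$, then $\Q(\varphi)$ contains a primitive $r$-th root of unity. When $\Q(\varphi)$ has no non-trivial root of unity of order prime to $p$, we construct a canonical irreducible Brauer character of $G$ which contains $\varphi$ with multiplicity $1$. Its block is weakly regular and depends only on the block of $\varphi$.

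We also strengthen the odd multiplicity theorem of Gow and Murray. It holds inside each real weakly regular $2$-block, it holds for all subnormal and all solvable subgroups, and it has a version for every prime. It fails for arbitrary subgroups.
\end{abstract}

\maketitle

\section{Statement of results}

\noindent In what follows $p$ is any prime and $N$ is a normal subgroup of a finite group $G$. Modules are defined over the algebraic closure $F$ of $\op{GF}(p)$. Brauer characters and blocks are taken with respect to $p$, with the conventions of \cite{N}. For $\theta\in\IBr(G)$ we write $\ov\theta$ for its dual, $\Phi_\theta$ for its principal indecomposable character and $\Q(\theta)$ for the field generated by its values. A generalized Brauer character is an element of $\Z\IBr(G)$. We use $\zeta_r$ for a primitive complex $r$-th root of unity.

Put $n=|G|_{p'}$ and $\Gamma=\op{Gal}(\Q(\zeta_n)/\Q)$. For $k$ prime to $n$, let $\sigma_k\in\Gamma$ send $\zeta_n$ to $\zeta_n^k$. In general $\Gamma$ does not permute $\IBr(G)$. However $\sigma_{-1}$ and $\sigma_p$ do, as they are induced by duality and by the Frobenius automorphism of $F$. We call the elements of $\op{Aut}(G)\times\langle\sigma_{-1},\sigma_p\rangle$ \emph{symmetries}. They permute the irreducible Brauer characters and the blocks of $G$, and $\Phi_\theta^s=\Phi_{\theta^s}$ for each symmetry $s$. A symmetry stabilizes the $G$-orbit of $\varphi\in\IBr(N)$ if it preserves $N$ and sends $\varphi$ to a $G$-conjugate.

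Our starting point is the following pair of results of R. Gow and J. Murray \cite[Theorems 1 and 2]{GM}. In both $p=2$ and $\varphi\in\IBr(N)$.
\begin{itemize}
\item[(a)] If $\varphi$ is $G$-conjugate to $\ov\varphi$, then it has odd multiplicity in $\theta{\downarrow_N}$ for some self-dual $\theta\in\IBr(G)$.
\item[(b)] If $\varphi=\ov\varphi$, then $\varphi$ extends to its stabilizer, the character $\theta$ in (a) is unique, and the multiplicity is $1$.
\end{itemize}

We deal with (b) first. Let $T$ be the stabilizer of $\varphi\in\IBr(N)$ in $G$. Clifford theory provides an \emph{obstruction} $[\varphi]\in\op{H}^2(T/N,F^\times)$, which is trivial exactly when $\varphi$ extends to $T$. Its order divides $|T:N|_{p'}$.

\begin{Theorem}\label{T:obstruction}
Let $\varphi\in\IBr(N)$ and let $r$ be the order of\/ $[\varphi]$. Then $\zeta_r$ belongs to both $\Q(\varphi)$ and $\Q(\Phi_\varphi)$. In particular $\varphi$ extends to its stabilizer in $G$ if\/ $\Q(\varphi)$ contains no non-trivial root of unity of order prime to $p$.
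\end{Theorem}

So for the extension statement in (b), the real numbers can be replaced by any field with no non-trivial root of unity of odd order. No other field will do:

{\bf Example:} Let $r$ be prime to $p$, let $G$ be the group of unitriangular $3\times3$ matrices over $\Z/r\Z$, let $N=\op{Z}(G)=G'$ and let $\varphi$ be a faithful linear character of $N$. Then $\Q(\varphi)=\Q(\zeta_r)$. Also $[\varphi]^j=[\varphi^j]$, and $\varphi^j$ extends to $G$ only if it is trivial. So $[\varphi]$ has order $r$.

Theorem \ref{T:obstruction} is well known for ordinary characters, where one can apply field automorphisms to a projective representation; compare E. C. Dade \cite{D74}. In characteristic $p$ that argument reaches only the powers of $\sigma_p$, and the bilinear forms of \cite{GM} reach $\sigma_{-1}$. These do not suffice. For instance $\zeta_3\notin\Q(\sqrt5,\sqrt{-7})$, yet each element of $\langle\sigma_{-1},\sigma_2\rangle$ which fixes this field also fixes $\zeta_3$. We reach all of $\Gamma$ by using exterior powers. A criterion of a different kind was recently given by Z. Feng and L. Wu \cite[Theorem 3.5]{FW}: $\varphi$ extends to its stabilizer if every ordinary irreducible character in its block does so.

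We say that $\varphi$ is \emph{admissible} in $G$ if $\zeta_q\notin\Q(\varphi)$ for each prime $q\ne p$ which divides $|T:N|$. A self-dual $\varphi$ is admissible if $p=2$. It is also admissible if $|G:N|$ is odd, which is the situation studied by I. M. Richards \cite{R} for ordinary characters. In Section \ref{S:canonical} we single out a \emph{canonical extension} $\hat\varphi$ of each admissible $\varphi$ to $T$. We call $\theta_\varphi:=\hat\varphi{\uparrow^G}$ the \emph{canonical character} over $\varphi$. A block of $G$ which covers a block $b$ of $N$ is \emph{weakly regular} if no block covering $b$ has larger defect.

\begin{Theorem}\label{T:canonical}
Let $\varphi\in\IBr(N)$ be admissible in $G$. Then
\begin{itemize}
\item[(i)] $\theta_\varphi$ is irreducible, $\varphi$ has multiplicity $1$ in $\theta_\varphi{\downarrow_N}$, and $\theta_\varphi$ is fixed by each symmetry which stabilizes the $G$-orbit of $\varphi$. In particular $\theta_\varphi$ is self-dual if $\varphi$ is $G$-conjugate to $\ov\varphi$.
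\item[(ii)] Any extension of $\varphi$ to $T$ with values in $\Q(\varphi)$ is equal to $\hat\varphi$.
\item[(iii)] The block of $\theta_\varphi$ is weakly regular, and it depends only on the block of $\varphi$.
\end{itemize}
\end{Theorem}

If $p=2$ and $\varphi=\ov\varphi$, then (i) shows that $\theta_\varphi$ is the character in (b). Also, by \cite[Theorem 4]{GM}, a real $2$-block $b$ of $N$ is covered by just one real weakly regular block. The proof given there locates in this block the canonical character over a suitable height $0$ member of $\IBr(b)$. By (iii), the block contains the canonical character over every admissible member of $\IBr(b)$.

The uniqueness in (b) does require $\varphi=\ov\varphi$. To see this, take $p=2$, $N=C_7\rtimes C_3$ and $G=(N\times Z)\rtimes\langle t\rangle$, where $|Z|=3$ and the involution $t$ inverts $C_7\times Z$ and centralizes $C_3$. If $\varphi(1)=3$ then $\Q(\varphi)=\Q(\sqrt{-7})$, and three self-dual irreducible Brauer characters of $G$ contain $\varphi$ with multiplicity $1$.

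We now turn to (a), where no condition on fields is needed. Let $H$ be any subgroup of $G$ and let $\varphi\in\IBr(H)$. We say that $\theta\in\IBr(G)$ is \emph{tight over} $\varphi$ if the multiplicity of $\varphi$ in $\theta{\downarrow_H}$ is prime to $p$ and $\Phi_\theta(1)_p=|G:H|_p\Phi_\varphi(1)_p$.

\begin{Theorem}\label{T:blockwise}
Let $\varphi\in\IBr(N)$ and let $B$ be a block of\/ $G$ which covers the block of $\varphi$.
\begin{itemize}
\item[(i)] If $B$ is weakly regular, then each $p$-group of symmetries which stabilizes $B$ and the $G$-orbit of $\varphi$ fixes some $\theta\in\IBr(B)$ which is tight over $\varphi$.
\item[(ii)] Suppose that $p=2$, that $B$ is real and that $\varphi$ is $G$-conjugate to $\ov\varphi$. Then the number of self-dual $\theta\in\IBr(B)$ which are tight over $\varphi$ is odd if and only if $B$ is weakly regular.
\end{itemize}
\end{Theorem}

Thus the character in (a) can be found in any prescribed real weakly regular block covering the block of $\varphi$. Without the symmetries, (i) is close to the results of M. Murai \cite[Section 4]{M94} on height $0$ characters in covering blocks. D. Z. Adriano \cite{A} has recently counted all the self-dual irreducible Brauer characters over $\varphi$. That count does not keep track of multiplicities or blocks.

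Our last theorem drops normality. Recall that the solvable residual of $H$ is the last term of its derived series. It is subnormal in $G$ whenever $H$ is solvable or $H$ is subnormal in $G$.

\begin{Theorem}\label{T:subgroups}
Let $H$ be a subgroup of\/ $G$ whose solvable residual is subnormal in $G$, and let $\varphi\in\IBr(H)$.
\begin{itemize}
\item[(i)] Each $p$-group of symmetries which fixes $\Phi_\varphi{\uparrow^G}$ fixes some $\theta\in\IBr(G)$ which is tight over $\varphi$.
\item[(ii)] If $p=2$ and $\Phi_\varphi{\uparrow^G}$ is self-dual, then the number of self-dual $\theta\in\IBr(G)$ which are tight over $\varphi$ is odd.
\end{itemize}
\end{Theorem}

Note that $\Phi_\varphi{\uparrow^G}$ is self-dual if $\varphi$ is conjugate to $\ov\varphi$ in $\op{N}_G(H)$. So (a) follows from the case $H=N$. For $H$ subnormal and $\varphi=\ov\varphi$, a self-dual $\theta$ with odd multiplicity was already obtained in \cite[Section 3]{GM}. An example at the end of Section \ref{S:multiplicities} shows that some hypothesis on $H$ is needed, even when $\varphi=\ov\varphi$.

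\section{Obstructions and exterior powers}\label{S:obstruction}

\noindent We prove Theorem \ref{T:obstruction} here. Let $\gamma$ be a normalized $2$-cocycle of $G/N$ with values in $F^\times$, inflated to $G$. By a $\gamma$-representation we mean a map $Z:G\to\op{GL}(V)$ such that $Z(g)Z(h)=\gamma(g,h)Z(gh)$ for all $g,h\in G$. Then $Z$ restricts to a representation of $N$, and $Z(g)Z(x)Z(g)^{-1}=Z(gxg^{-1})$ for $x\in N$.

Suppose that $\psi\in\IBr(N)$ is $G$-invariant. Then a representation affording $\psi$ extends to an $\alpha$-representation of $G$, for some $\alpha$, and $[\psi]$ is the class of $\alpha$ \cite[(8.14), (8.15)]{N}. We need a twisted form of a standard determinant argument. For related statements, one of them due to P. Schmid, see \cite[Lemmas 3.2 and 3.6]{FW}.

\begin{Lemma}\label{L:determinant}
Let $Z:G\to\op{GL}(V)$ be a $\gamma$-representation, let $\psi\in\IBr(N)$ be $G$-invariant and let $m$ be the multiplicity of $\psi$ in the Brauer character of\/ $V{\downarrow_N}$. Then $([\gamma][\psi]^{-1})^m=1$.
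\end{Lemma}

\begin{proof}
Multiplicities add along a $Z(G)$-invariant filtration of $V$. So we may assume that $Z$ is irreducible and $m>0$. Let $Y:G\to\op{GL}(W)$ be an $\alpha$-representation whose restriction to $N$ affords $\psi$. The socle of $V{\downarrow_N}$ is $Z(G)$-invariant, so $V{\downarrow_N}$ is semi-simple. Its $W$-homogeneous component is also invariant. Hence $V{\downarrow_N}\cong mW$, and $U:=\op{Hom}_{FN}(W,V)$ has dimension $m$.

For $g\in G$, the map $P(g):f\mapsto Z(g)fY(g)^{-1}$ belongs to $\op{GL}(U)$ and depends only on $gN$. Moreover $P(g)P(h)=\gamma(g,h)\alpha(g,h)^{-1}P(gh)$. Taking determinants, we find that $(\gamma\alpha^{-1})^m$ is a coboundary of $G/N$.
\end{proof}

Let $\chi$ be the Brauer character of a module $W$ and let $k\geq1$. Set $\chi^{(k)}(x):=\chi(x^k)$, for $p$-regular $x$. Newton's identities express the $k$-th power sum as an integer polynomial in the elementary symmetric functions. So there are integers $a_\mu$, indexed by the partitions $\mu$ of $k$, such that
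\begin{equation}\label{E:Newton}
\chi^{(k)}=\sum_\mu a_\mu\chi_\mu,
\end{equation}
where $\chi_\mu$ is the Brauer character of $W_\mu:=\Lambda^{\mu_1}W\otimes\Lambda^{\mu_2}W\otimes\cdots$. If $k$ is prime to $n$ then $\chi^{(k)}=\chi^{\sigma_k}$. In particular $\Gamma$ acts on the generalized Brauer characters of each subgroup of $G$.

The next result rests on a principle familiar from twisted $K$-theory: the $k$-th Adams operation raises the twisting to its $k$-th power.

\begin{Proposition}\label{P:Adams}
Let $\varphi,\psi\in\IBr(N)$ be $G$-invariant, let $k\geq1$ and let $a$ be the coefficient of $\psi$ in $\varphi^{(k)}$. Then $([\varphi]^k[\psi]^{-1})^a=1$.
\end{Proposition}

\begin{proof}
Let $Y:G\to\op{GL}(W)$ be an $\alpha$-representation whose restriction to $N$ affords $\varphi$. Then $Y$ induces an $\alpha^j$-representation on $\Lambda^jW$. So it induces an $\alpha^k$-representation on $W_\mu$, for each partition $\mu$ of $k$. Let $m_\mu$ be the multiplicity of $\psi$ in $W_\mu{\downarrow_N}$. By Lemma \ref{L:determinant}, the order of $[\varphi]^k[\psi]^{-1}$ divides every $m_\mu$. But $a=\sum a_\mu m_\mu$, by \eqref{E:Newton}.
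\end{proof}

\begin{proof}[Proof of Theorem \ref{T:obstruction}]
We may assume that $T=G$. As $r$ divides $n$, we have $\zeta_r\in\Q(\zeta_n)$. Let $\sigma=\sigma_k\in\Gamma$, with $k\geq1$. The coefficient of $\varphi$ in $\varphi^{(k)}=\varphi^\sigma$ is
$$
a=\frac1{|N|}\sum_x\varphi^\sigma(x)\Phi_\varphi(x^{-1}),
$$
where $x$ runs over the $p$-regular elements of $N$. If $\sigma$ fixes $\varphi$, then $a=1$. If $\sigma$ fixes $\Phi_\varphi$, then applying $\sigma^{-1}$ to the sum again gives $a=1$. In either case Proposition \ref{P:Adams} yields $[\varphi]^{k-1}=1$. So $k\equiv1$ (mod $r$), which means that $\sigma$ fixes $\zeta_r$. The theorem now follows from Galois theory.
\end{proof}

\section{Canonical extensions of irreducible Brauer characters}\label{S:canonical}

\noindent In this section $\varphi\in\IBr(N)$ is admissible, with stabilizers $T$ in $G$ and $\Gamma_\varphi$ in $\Gamma$. Let $\pi$ be the set of prime divisors of $|T:N|_{p'}$ and let $L$ be the group of linear Brauer characters of $T/N$. So $L$ is an abelian $\pi$-group. We write $\lambda_q$ for the $q$-part of $\lambda\in L$.

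By Theorem \ref{T:obstruction}, $\varphi$ has an extension $\eta$ to $T$. The map $\beta\mapsto\eta\beta$ is a bijection from $\IBr(T/N)$ to the set of irreducible Brauer characters of $T$ lying over $\varphi$ \cite[(8.20)]{N}. In particular $L$ acts regularly on the extensions of $\varphi$. As in Gallagher's classical construction, we choose among them using determinants. However we take the determinants of certain generalized characters of degree $1$, and not of $\eta$ itself.

Let $\sigma\in\Gamma_\varphi$. Expand $\eta^\sigma$ in terms of $\IBr(T)$, and retain only the terms which lie over $\varphi$. Their sum is $\eta\beta_\sigma$, for a unique generalized Brauer character $\beta_\sigma$ of $T/N$. As $\eta^\sigma{\downarrow_N}=\varphi$, we have $\beta_\sigma(1)=1$. The determinant of representations defines a homomorphism $\det:\Z\IBr(T/N)\to L$. For $q\in\pi$, let $\Delta_q$ be the Hall $q'$-subgroup of the abelian group $\Gamma_\varphi$, and set
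$$
\delta_q(\eta):=\prod_{\sigma\in\Delta_q}(\det\beta_\sigma)_q.
$$

\begin{Lemma}\label{L:canonical}
There is a unique extension $\hat\varphi$ of $\varphi$ to $T$ such that $\delta_q(\hat\varphi)=1$ for all $q\in\pi$. If $N\leq S\leq G$, then $\varphi$ is admissible in $S$, and the extension defined in the same way for $S$ is $\hat\varphi{\downarrow_{S\cap T}}$.
\end{Lemma}

\begin{proof}
Let $\lambda\in L$ and $\sigma=\sigma_k\in\Gamma_\varphi$. The part of $(\eta\lambda)^\sigma=\eta^\sigma\lambda^k$ which lies over $\varphi$ is $(\eta\lambda)\beta_\sigma\lambda^{k-1}$. Since $\beta_\sigma(1)=1$, we have $\det(\beta_\sigma\lambda^{k-1})=(\det\beta_\sigma)\lambda^{k-1}$. Therefore
\begin{equation}\label{E:delta}
\delta_q(\eta\lambda)=\delta_q(\eta)\lambda_q^{s_q},\quad\mbox{where }s_q=\sum_{\sigma_k\in\Delta_q}(k-1).
\end{equation}
As $\zeta_q\notin\Q(\varphi)$, the image of $\Gamma_\varphi$ in $(\Z/q\Z)^\times$ is non-trivial. This image is a $q'$-group, so it is also the image of $\Delta_q$. The elements of a non-trivial subgroup of $(\Z/q\Z)^\times$ have sum $0$. Hence $s_q\equiv-|\Delta_q|\not\equiv0$ (mod $q$). So by \eqref{E:delta} there is exactly one $\lambda\in L$ such that $\delta_q(\eta\lambda)=1$ for all $q\in\pi$.

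Suppose that we replace $n$ by a multiple which is prime to $p$. The new group $\Delta_q$ maps onto the old one, with a kernel of order prime to $q$. So $\delta_q(\eta)$ is raised to a power prime to $q$, and $\hat\varphi$ does not change. We may therefore use the same $n$ for $S$ and $G$. Admissibility in $S$ is clear. As $\varphi$ is $T$-invariant, taking the part over $\varphi$ commutes with restriction to $S\cap T$, and so does $\det$. Thus $\delta_q(\eta{\downarrow_{S\cap T}})=\delta_q(\eta){\downarrow_{S\cap T}}$, which gives the last assertion.
\end{proof}

This $\hat\varphi$ is the canonical extension of $\varphi$.

\begin{proof}[Proof of Theorem \ref{T:canonical}(i) and (ii)]
By the Clifford correspondence \cite[(8.9)]{N}, $\theta_\varphi$ is irreducible and contains $\varphi$ with multiplicity $1$. Let $s$ be a symmetry which preserves $N$. Then $s$ commutes with $\Gamma$. So $\Gamma_{\varphi^s}=\Gamma_\varphi$ and $\varphi^s$ is admissible. Also $s$ maps $\IBr(T)$ onto $\IBr(T^s)$, and respects products, restriction and determinants. Hence $\delta_q(\eta^s)=\delta_q(\eta)^s$, and so
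\begin{equation}\label{E:equivariant}
\widehat{\varphi^s}=\hat\varphi^s\qquad\mbox{and}\qquad\theta_{\varphi^s}=\theta_\varphi^s.
\end{equation}
Taking $s$ to be an inner automorphism, we see that $\theta_\varphi$ depends only on the $G$-orbit of $\varphi$. Now (i) follows from \eqref{E:equivariant}.

If $\eta$ has its values in $\Q(\varphi)$, then $\eta^\sigma=\eta$ and $\beta_\sigma=1$, for all $\sigma\in\Gamma_\varphi$. So $\eta=\hat\varphi$, which is (ii).
\end{proof}

Part (iii) is proved in Section \ref{S:blocks}. One might hope to define $\hat\varphi$ simply as the extension with values in $\Q(\varphi)$. But there may be no such extension.

{\bf Example:} Let $p=2$, $G=\op{PGL}_3(4)$ and $N=\op{PSL}_3(4)$. Let $\eta$ be the Brauer character of $G$ acting by conjugation on the $3\times3$ matrices of trace $0$. So $\eta(g)=|z_1+z_2+z_3|^2-1$, where the $z_i$ are the lifted eigenvalues of a matrix representing $g$. Then $\varphi:=\eta{\downarrow_N}$ is irreducible, as it restricts to the Steinberg character of $\op{SL}_3(2)$. The $2$-regular elements of $N$ have orders $1,3,5,7$, and on these $\varphi$ takes the values $8,-1,(1\pm\sqrt5)/2,1$. So $\Q(\varphi)=\Q(\sqrt5)$.

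Let $g$ be the image of a Singer cycle, with lifted eigenvalues $z,z^4,z^{16}$, where $z$ has order $63$. Putting $y=z^3$ and evaluating a quadratic Gauss sum, we get
$$
\eta(g)=2+y+y^{-1}+y^4+y^{-4}+y^5+y^{-5}=(5\pm\sqrt{21})/2.
$$
The irreducible Brauer characters of $G$ over $\varphi$ are its three extensions, and their values at $g$ have the same absolute value. Let $\sigma\in\Gamma$ be the involution which inverts the roots of unity of $3$-power order and fixes $\zeta_{35}$. Then $\sigma$ fixes $\varphi$. But it negates $\sqrt{21}$, and so changes that absolute value. Thus $\sigma$ fixes no irreducible Brauer character over $\varphi$. This also shows that duality cannot be replaced by an arbitrary Galois involution in (a), or in Theorem \ref{T:subgroups}.

\section{Multiplicities prime to $p$}\label{S:multiplicities}

\noindent Let $\nu$ be the $p$-adic valuation of $\Q$. Given $H\leq G$ and $\varphi\in\IBr(H)$, we write $m_\theta$ for the multiplicity of $\varphi$ in $\theta{\downarrow_H}$. Frobenius reciprocity for modules gives
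\begin{equation}\label{E:induce}
\Phi_\varphi{\uparrow^G}=\sum_{\theta\in\IBr(G)}m_\theta\Phi_\theta.
\end{equation}
Comparing degrees, we obtain
\begin{equation}\label{E:weights}
\sum_{\theta\in\IBr(G)}w_\theta=1,\quad\mbox{where }w_\theta:=\frac{m_\theta\Phi_\theta(1)}{|G:H|\Phi_\varphi(1)}.
\end{equation}
We aim to read \eqref{E:weights} modulo $p$. This is a relative form of the count in \cite[Lemma 5]{GM}, which is traced there to Gow and Willems. Set $\kappa(\theta):=\nu(\Phi_\theta(1)/|G|)$, and likewise $\kappa(\varphi):=\nu(\Phi_\varphi(1)/|H|)$.

\begin{Lemma}\label{L:kappa}
Let $\theta\in\IBr(G)$ lie over $\varphi\in\IBr(N)$. Then $\kappa(\theta)\geq\kappa(\varphi)$, with equality if\/ $|G:N|$ is prime.
\end{Lemma}

\begin{proof}
Let $P/N$ be a Sylow $p$-subgroup of $G/N$ and let $\psi\in\IBr(N)$. By Green's theorem \cite[(8.11)]{N} and the Clifford correspondence, only one irreducible Brauer character of $P$ lies over $\psi$, and it does so with multiplicity $1$. So $\Phi_\psi{\uparrow^P}$ is a principal indecomposable character, by \eqref{E:induce}. By Mackey's formula, $(\Phi_\varphi{\uparrow^G}){\downarrow_P}$ is a sum of such characters, with each $\psi$ conjugate to $\varphi$ in $G$. The same then holds for its projective summand $\Phi_\theta{\downarrow_P}$. Hence $|P:N|\Phi_\varphi(1)$ divides $\Phi_\theta(1)$, which proves the inequality.

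Now let $|G:N|=q$ be prime. If $q=p$, or if $\varphi$ is not $G$-invariant, then $\theta$ is the only irreducible Brauer character over $\varphi$, and $m_\theta=1$. So $\Phi_\theta=\Phi_\varphi{\uparrow^G}$. Otherwise $q\ne p$ and the characters over $\varphi$ are its $q$ extensions $\theta\lambda$, with $\lambda$ linear \cite[(8.12), (8.20)]{N}. The $\Phi_{\theta\lambda}$ have equal degrees, so \eqref{E:induce} gives $\Phi_\theta(1)=\Phi_\varphi(1)$. In both cases $\kappa(\theta)=\kappa(\varphi)$.
\end{proof}

\begin{Lemma}\label{L:integral}
Suppose that the solvable residual $S$ of $H$ is subnormal in $G$, and let $\varphi\in\IBr(H)$. Then $\nu(w_\theta)\geq0$ for all $\theta\in\IBr(G)$, with equality if and only if $\theta$ is tight over $\varphi$.
\end{Lemma}

\begin{proof}
We may assume that $m_\theta\ne0$. Let $\psi$ be an irreducible constituent of $\varphi{\downarrow_S}$. Then $\psi$ is a constituent of $\theta{\downarrow_S}$. So along a subnormal series from $S$ to $G$ there is a chain of irreducible Brauer characters from $\psi$ to $\theta$, each lying under the next. Lemma \ref{L:kappa} gives $\kappa(\theta)\geq\kappa(\psi)$. Using a subnormal series from $S$ to $H$ with prime indices, we get $\kappa(\varphi)=\kappa(\psi)$ in the same way. The lemma follows, because $\nu(w_\theta)=\nu(m_\theta)+\kappa(\theta)-\kappa(\varphi)$.
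\end{proof}

\begin{proof}[Proof of Theorem \ref{T:subgroups}]
Let $\Sigma$ be a $p$-group of symmetries which fixes $\Phi_\varphi{\uparrow^G}$. As the $\Phi_\theta$ are linearly independent, \eqref{E:induce} shows that $m_\theta$ is constant on $\Sigma$-orbits. So the same is true of $w_\theta$. By Lemma \ref{L:integral} and \eqref{E:weights}, the sum of the $w_\theta$ over the fixed points of $\Sigma$ is congruent to $1$ modulo $p$. Hence some fixed point is tight over $\varphi$.

For (ii), take $\Sigma=\langle\sigma_{-1}\rangle$. Modulo $2$, each fixed point contributes $1$ to the sum if it is tight over $\varphi$, and $0$ if it is not.
\end{proof}

{\bf Example:} Let $p=2$ and $H=\op{SL}_2(4)\times D$, where $D$ is dihedral of order $30$. Use the regular action to embed $H$ in the symmetric group $G$ of degree $1800$. Let $\varphi_1$ be the Brauer character of the natural module of $\op{SL}_2(4)$. So $\Phi_{\varphi_1}(1)=8$. Let $\mu$ be a faithful linear character of the cyclic subgroup of order $15$ in $D$. Then $\mu{\uparrow^D}$ has defect zero, so it equals $\Phi_{\varphi_2}$ for some $\varphi_2\in\IBr(D)$. The character $\varphi:=\varphi_1\times\varphi_2$ of $H$ is self-dual, and $\Phi_\varphi(1)=16$.

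Let $\theta\in\IBr(G)$. Then $\theta$ is integer valued, and its value at a $2$-regular element of $H$ depends only on the order of that element, which divides $15$. So $\theta{\downarrow_H}=\sum_{d\mid15}a_d\epsilon_d$, where $a_d\in\Z$ and $\epsilon_d$ is the characteristic function of $\{x\in H\mid x^d=1\}$. For $d>1$ the sum of $\Phi_\varphi$ over this set is $0$, because $\mu$ is non-trivial on the subgroup of order $d$ in $D$. Hence
$$
m_\theta=\frac{a_1\Phi_\varphi(1)}{|H|}=\frac{2a_1}{225}.
$$
So $\varphi$ has even multiplicity in the restriction of every irreducible Brauer character of $G$.

\section{Weakly regular blocks}\label{S:blocks}

\noindent For a block $B$ of $G$, let $e_B\in\op{Z}(FG)$ be its idempotent, let $d(B)$ be its defect and set $\dim(B):=\dim(FGe_B)$. Recall that $\nu(\theta(1))\geq\nu(|G|)-d(B)$ for all $\theta\in\IBr(B)$. We also use Brauer's formula \cite[5.10.1]{NT}:
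\begin{equation}\label{E:Brauer}
\nu(\dim(B))=2\nu(|G|)-d(B).
\end{equation}
From now on $b$ is a block of $N$, with stabilizer $G_b$ in $G$.

\begin{Proposition}\label{P:block_sum}
Let $\varphi\in\IBr(b)$, let $B$ be a block of\/ $G$ covering $b$ and set $w_B:=\sum_{\theta\in\IBr(B)}w_\theta$. Then
$$
\nu(w_B)=d(b)+\nu(|G_b:N|)-d(B)\geq0,
$$
and $\nu(w_B)=0$ if and only if $B$ is weakly regular.
\end{Proposition}

\begin{proof}
As an $(FN,FN)$-bimodule, $FGe_b$ is the direct sum of the $gFNe_b$, where $g$ runs over a transversal to $N$ in $G$. Each summand is indecomposable, as it is obtained from the block algebra $FNe_b$ by twisting the left action with an automorphism. By the Krull--Schmidt theorem, $e_BFGe_b$ is isomorphic to a direct sum of $t$ of these bimodules, for some $t$. Now $e_BFG$ is the direct sum of the $|G:G_b|$ conjugates of $e_BFGe_b$. So $\dim(B)=t\,|G:G_b|\dim(b)$.

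Let $U$ be the projective $FN$-module corresponding to $\Phi_\varphi$. Then $e_B(U{\uparrow^G})\cong e_BFGe_b\otimes_{FN}U$ has dimension $t\,\Phi_\varphi(1)$. By \eqref{E:induce} this dimension also equals $\sum_{\theta\in\IBr(B)}m_\theta\Phi_\theta(1)$. Therefore
$$
w_B=\frac{\dim(B)}{|G:N|\,|G:G_b|\dim(b)}.
$$
Applying \eqref{E:Brauer} to $B$ and to $b$ gives the formula for $\nu(w_B)$, and $\nu(w_B)\geq0$ by Lemma \ref{L:integral}. By \eqref{E:weights}, the sum of the $w_B$ over the blocks covering $b$ is $1$. So $\nu(w_B)=0$ for at least one of them. Hence $d(b)+\nu(|G_b:N|)$ is the largest defect of a block covering $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:blockwise}]
Let $\Sigma$ be a $p$-group of symmetries which stabilizes $B$ and the $G$-orbit of $\varphi$. Then $\Sigma$ fixes $\Phi_\varphi{\uparrow^G}$. So it permutes $\IBr(B)$ and preserves the numbers $w_\theta$. By Lemma \ref{L:integral}, $w_B$ is congruent modulo $p$ to the sum of the $w_\theta$ over those $\theta\in\IBr(B)$ which are fixed by $\Sigma$ and tight over $\varphi$. Now (i) follows from Proposition \ref{P:block_sum}. So does (ii), on taking $\Sigma=\langle\sigma_{-1}\rangle$, as each of these $w_\theta$ is then congruent to $1$ modulo $2$.
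\end{proof}

It remains to prove Theorem \ref{T:canonical}(iii). The key point is that $\Gamma$ does act on blocks. Indeed, Galois automorphisms permute the sets $\op{Irr}(B)$ of ordinary irreducible characters, and $\Z\IBr(B)$ is spanned by the restrictions of the members of $\op{Irr}(B)$ to the $p$-regular elements \cite[Chapter 3]{N}. So each $\sigma\in\Gamma$ maps $\Z\IBr(B)$ onto $\Z\IBr(B^\sigma)$, for a unique block $B^\sigma$. The same holds for $N$, and the two actions respect covering.

\begin{Lemma}\label{L:cyclic}
Suppose that $G/N$ is cyclic of order prime to $p$, and that restriction is a bijection $\IBr(B)\to\IBr(b)$ for each block $B$ covering $b$. Then the canonical extensions of the admissible members of\/ $\IBr(b)$ all lie in one block of\/ $G$.
\end{Lemma}

\begin{proof}
Let $\mathcal B$ be the set of blocks covering $b$ and let $L=\IBr(G/N)$. Each member of $\IBr(b)$ has exactly one extension in each block in $\mathcal B$. So $L$ acts regularly on $\mathcal B$ by multiplication. The stabilizer $\Gamma_b$ of $b$ in $\Gamma$ also acts on $\mathcal B$, and $(B\lambda)^{\sigma_k}=B^{\sigma_k}\lambda^k$. Choose a base point, so as to identify $\mathcal B$ with $L$. Then $\sigma_k\in\Gamma_b$ acts as $\lambda\mapsto\lambda^k\mu_k$, for some $\mu_k\in L$. This action is the product of actions on the Sylow subgroups $L_q$ of $L$.

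We may assume that some $\varphi\in\IBr(b)$ is admissible. Note that $\Gamma_\varphi\leq\Gamma_b$. So for each prime $q$ dividing $|L|$ there is $\sigma_k\in\Gamma_b$ with $k\not\equiv1$ (mod $q$). This element has exactly one fixed point on $L_q$. As $\Gamma_b$ is abelian, all of $\Gamma_b$ fixes that point. We deduce that $\Gamma_b$ fixes a block $B_1\in\mathcal B$.

Now let $\psi\in\IBr(b)$ be admissible and let $\eta$ be its extension in $B_1$. For $\sigma\in\Gamma_\psi\leq\Gamma_b$, the generalized character $\eta^\sigma$ belongs to $\Z\IBr(B_1)$ and restricts to $\psi$. Restriction is injective on $\Z\IBr(B_1)$. So $\eta^\sigma=\eta$, and Theorem \ref{T:canonical}(ii) gives $\eta=\hat\psi$.
\end{proof}

To reduce to this case we use the ramification group introduced by Dade \cite{D73}; see also \cite{M13}. Assume that $b$ is $G$-invariant. Then $A:=FGe_b$ is graded by $G/N$, with components $A_x$, where $A_1=FNe_b$. The centralizer $C$ of $A_1$ in $A$ is a graded subalgebra which contains $\op{Z}(A)$, and $C_1=\op{Z}(A_1)$ is local. The cosets $x$ for which $C_x$ contains a unit $u_x$ of $A$ form a normal subgroup $M/N$ of $G/N$. We take $u_1=e_b$ and set $C_M:=\bigoplus_{x\in M/N}C_x$. For $x\in M/N$ we have $A_x=A_1u_x$ and $C_x=C_1u_x$. So $M$ acts on $A_1$ by inner automorphisms, and hence fixes each member of $\IBr(b)$.

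The next lemma belongs to Dade's theory. We include a proof, to keep the argument self-contained.

\begin{Lemma}\label{L:Dade}
With this notation:
\begin{itemize}
\item[(i)] If $x\notin M/N$, then $C_x$ annihilates every irreducible $A$-module.
\item[(ii)] Let $\psi\in\IBr(b)$. For each extension $\xi$ of $\psi$ to $M$, the algebra $C_M$ acts on a module affording $\xi$ through an $F$-algebra homomorphism $\omega_\xi:C_M\to F$. The map $\xi\mapsto\omega_\xi$ is a bijection from the extensions of $\psi$ to the set of all such homomorphisms.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $c\in C_x$. Some power of $c$ is a non-unit in $C_1$, so $c$ is nilpotent. Write $c=ga$, with $g\in x$ and $a\in A_1$. Then $ay=y^ga$ for all $y\in A_1$, where $y^g=g^{-1}yg$. Suppose that $aW\ne0$, for some irreducible $A_1$-module $W$. As $aW$ is a submodule, $a$ acts invertibly on $W$. It follows that $y$ and $y^g$ act on $W$ as similar transformations, for all $y\in A_1$. So each $a^{g^i}$ acts invertibly on $W$. But then $c^j=g^ja^{g^{j-1}}\cdots a^ga$ is non-zero for all $j$, a contradiction. Thus $a$ annihilates all irreducible $A_1$-modules. This proves (i), as irreducible $A$-modules are semi-simple over $A_1$.

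(ii) By Schur's Lemma, $C_M$ acts by scalars. As $A_x=A_1u_x$, the extension $\xi$ is determined by $\psi$ and $\omega_\xi$. Conversely, let $\omega:C_M\to F$ be a homomorphism and let $W$ afford $\psi$. Each $z\in C_1$ acts on $W$ as $\omega(z)$, since the local algebra $C_1$ has only one homomorphism to $F$. Also $u_xu_y\in C_1u_{xy}$. Hence $(au_x)w:=\omega(u_x)aw$, for $a\in A_1$ and $w\in W$, defines an extension of $W$ to $M$ on which $C_M$ acts through $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:canonical}(iii)]
Let $b$ be the block of $\varphi$. Then $T\leq G_b$, and by Lemma \ref{L:canonical}, $\theta_\varphi$ is induced from the canonical character of $G_b$ over $\varphi$. By the Fong--Reynolds theorem \cite[(9.14)]{N}, induction of characters gives a defect preserving bijection between the blocks of $G_b$ and of $G$ which cover $b$. So we may assume that $G_b=G$, and use the notation above. Let $\omega:C_M\to F$ be the homomorphism attached to $\hat\varphi{\downarrow_M}$.

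Let $\omega'$ arise in the same way from another admissible $\varphi'\in\IBr(b)$. We claim that $\omega'=\omega$. The two agree on $C_1$. So $\rho(x):=\omega(u_x)/\omega'(u_x)$ defines a homomorphism $M/N\to F^\times$, and it is enough to show that $\rho(x)=1$ when $x$ has order prime to $p$. Let $S/N=\langle x\rangle$. The centralizer of $A_1$ in $FSe_b$ is generated by $C_1$ and $u_x$. As $FSe_b$ is generated by $A_1$ and $u_x$, this centralizer is $\op{Z}(FSe_b)$. Thus its homomorphisms to $F$ are the central characters of the blocks of $S$ covering $b$. Each irreducible Brauer character in these blocks extends a member of $\IBr(b)$, since $S$ acts trivially on $\IBr(b)$ and $S/N$ is cyclic. So Lemma \ref{L:Dade}(ii), applied to $S$, shows that $S$ satisfies the hypothesis of Lemma \ref{L:cyclic}. By that lemma and Lemma \ref{L:canonical}, $\hat\varphi{\downarrow_S}$ and $\widehat{\varphi'}{\downarrow_S}$ lie in the same block. Hence $\omega(u_x)=\omega'(u_x)$, and the claim is proved.

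Taking $\varphi'$ to be a $G$-conjugate of $\varphi$ and using \eqref{E:equivariant}, we see that $\omega$ is $G$-invariant. For each $\psi\in\IBr(b)$, admissible or not, let $\xi_\psi$ be the extension of $\psi$ to $M$ which corresponds to $\omega$. Then $\xi_\psi^g=\xi_{\psi^g}$, for all $g\in G$. Let $V$ be an irreducible $FG$-module lying over some $\xi_\psi$. By Clifford's Theorem, $C_M$ acts on $V$ through $\omega$. So by Lemma \ref{L:Dade}(i), an element $z=\sum_xz_x$ of $\op{Z}(A)$, with $z_x\in C_x$, acts on $V$ as the scalar
$$
\sum_{x\in M/N}\omega(z_x).
$$
This does not depend on $V$ or $\psi$. Hence all these modules belong to a single block $B$. If $\psi$ is admissible, then $\xi_\psi=\hat\psi{\downarrow_M}$ by the claim, and so $\theta_\psi$ belongs to $B$.

Finally we show that $B$ is weakly regular. We have $\dim(b)=\sum_{\psi\in\IBr(b)}\Phi_\psi(1)\psi(1)$, and $|N|_p$ divides each $\Phi_\psi(1)$. Collect the terms into $G$-orbits and apply \eqref{E:Brauer} to $b$. This produces some $\psi\in\IBr(b)$ whose stabilizer $T_\psi$ satisfies
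$$
\nu(|G:T_\psi|\psi(1))\leq\nu(|N|)-d(b).
$$
Now $T_\psi$ is also the stabilizer of $\xi_\psi$. By Theorem \ref{T:subgroups}(i), with $H=M$ and the trivial group of symmetries, some $\theta\in\IBr(G)$ lies over $\xi_\psi$ with multiplicity prime to $p$. Then $\theta$ belongs to $B$, and
$$
\nu(|G|)-d(B)\leq\nu(\theta(1))=\nu(|G:T_\psi|\psi(1))\leq\nu(|N|)-d(b).
$$
So $d(B)\geq d(b)+\nu(|G:N|)$. By Proposition \ref{P:block_sum}, $B$ is weakly regular.
\end{proof}

\end{document}
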